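\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cent}{\mathrm{Cent}}

\title{A short classification of the exceptional groups of order $p^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is \emph{exceptional} if one of its quotients needs more points for a faithful permutation representation than the group itself does. Britnell, Saunders and Skyner classified the exceptional groups of order $p^5$ and the quotients responsible. We give a short proof of their classification, for all primes, which uses neither a computer nor the list of groups of order $p^4$. For odd $p$, two point stabilizers yield a single presentation covering all of the groups, and the $p$-th power of one element decides whether a quotient has larger degree.
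\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\mu(G)$ for the smallest $n\ge 0$ such that $\Sym(n)$ has a subgroup isomorphic to $G$. This \emph{minimal degree} cannot increase on passing to a subgroup, but it can on passing to a quotient. When $\mu(G/N)>\mu(G)$, we follow Easdown and Praeger \cite{EP} in calling $G$ \emph{exceptional}, and in calling $N$ and $G/N$ \emph{distinguished}.

The two exceptional groups of order $32$ were found in \cite{EP}. Examples of order $p^5$ for odd $p$ are due to Lemieux \cite{Lemieux} and Jiang \cite{Jiang}, and the full classification to Britnell, Saunders and Skyner \cite{BSS}. Our purpose is to give a simpler proof of that classification, in the following form.

\begin{Theorem}\label{T:main}
Let $p$ be a prime. If a group $G$ of order dividing $p^5$ has a distinguished quotient $Q$, then $|G|=p^5$, $|Q|=p^4$, and $(G,Q)$ appears in Table~\ref{table:results}. Conversely, for every pair $(G,Q)$ in the table, $Q$ is a distinguished quotient of $G$.
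\end{Theorem}

The count of the groups given in \cite{BSS} follows with little further work.

\begin{Theorem}\label{T:count}
Up to isomorphism there are $2$ exceptional groups of order $2^5$, there are $10$ of order $3^5$, and there are $p+6$ of order $p^5$ for each prime $p>3$.
\end{Theorem}

For $p\neq 3$ our table lists the same pairs as Table~1 of \cite{BSS}. For $p=3$ one presentation in the arXiv version of that table has to be replaced. Section~\ref{s:comparison} gives the correspondence and the correction.

\subsection{Notation for the exceptional groups}

We write $[g,h]=g^{-1}h^{-1}gh$ and $[g,h,k]=[[g,h],k]$. An element of $\F_p$ used as an exponent stands for any integer representing it. For $p=2$ the groups are
\begin{align*}
Q_{16}&=\langle x,y\mid x^8=1,\ y^2=x^4,\ [x,y]=x^{-2}\rangle,\\
G_1&=\langle x,y,n\mid x^8=n^2=1,\ n\text{ central},\ y^2=x^4n,\ [x,y]=x^{-2}\rangle,\\
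G_2&=\langle x,y,n\mid x^8=n^2=1,\ n\text{ central},\ y^2=x^4,\ [x,y]=x^{-2}n\rangle.
\end{align*}

Now let $p$ be odd. For $i,j\in\F_p$, $\ell\in\{0,1\}$, and a word $d$ in $w,a,b$, let $G(i,j,\ell;d)$ be the group with generators $s,t,w,a,b$ and relations
\begin{equation}\label{eq:pres}
\begin{gathered}
w^p=a^p=b^p=1,\qquad a,b\text{ central},\\
s^p=a^i,\qquad t^p=b^j,\qquad [w,s]=a,\qquad [w,t]=b^\ell,\qquad [s,t]=d.
\end{gathered}
\end{equation}
The quotients keep the names they have in \cite{BSS}. With $\alpha$ a fixed non-square in $\F_p$, and $\zeta\in\{1,\alpha\}$, they are
\begin{align*}
Q(p)&=\langle x,y,z\mid x^{p^2}=y^p=z^p=[x,y]=[x,z]=1,\ [y,z]=x^p\rangle,\\
Q_\zeta(p)&=\langle x,y,z\mid x^{p^2}=y^p=[x,y]=1,\ [x,z]=y,\ z^p=[y,z]=x^{\zeta p}\rangle,\\
Q_{81}&=\langle x,y,z\mid x^9=y^3=z^3=[x,y]=1,\ [x,z]=y,\ [y,z]=x^{-3}\rangle.
\end{align*}
Each of these three presentations visibly defines a group of order at most $p^4$.

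\begin{table}[ht]
\caption{The exceptional groups of order $p^5$. Here $r\in\F_p$, and for $r\ne0$ the values $r$ and $r^{-1}$ give the same group.}\label{table:results}
\begin{tabular}{llll}
Prime & Group & Parameters & Distinguished quotients\\ \hline
$p=2$ & $G_1$, $G_2$ & & $Q_{16}$\\[4pt]
$p$ odd & $U_i=G(i,1,0;1)$ & $i=0,1$ & $Q(p)$\\
 & $V_i=G(i,1,0;b)$ & $i=0,1$ & $Q(p)$\\
 & $X_r=G(1,r,1;1)$ & $r\ne0,1$ & $Q(p)$\\[4pt]
$p>3$ & $W_i=G(i,1,0;w)$ & $i=0,1$ & $Q_1(p)$, $Q_\alpha(p)$\\
 & $Y_r=G(1,r,1;w)$ & $r\ne1$ & $Q_1(p)$, $Q_\alpha(p)$\\[4pt]
$p=3$ & $W_0=G(0,1,0;w)$ & & $Q_1(3)$, $Q_{81}$\\
 & $W_1=G(1,1,0;w)$ & & $Q_1(3)$, $Q_\alpha(3)$\\
 & $Y_0=G(1,0,1;w)$ & & $Q_1(3)$\\
 & $Y_1=G(1,1,1;w)$ & & $Q_\alpha(3)$\\
 & $Y_*=G(0,0,1;w)$ & & $Q_{81}$
\end{tabular}
\end{table}

\subsection{Background}

The proof in \cite{BSS} begins with the quotient. It extracts the possible $Q$ from a table of the groups of order $p^4$ and their degrees. It then sorts their central extensions into isomorphism classes, tests each class, and finds the coincidences between extensions of different quotients. The prime $3$ is handled by computer, and the prime $2$ by reference to \cite{EP}.

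We begin instead with a minimal representation of $G$. For odd $p$ it has two orbits of length $p^2$, and the relations \eqref{eq:pres} can be read off from the two stabilizers. The quotients of $G$ are then examined all at once, and the prime $3$ contributes just one extra term to one formula.

Several ingredients are borrowed. Lemma~\ref{lem:orbits} is the easy part of a theorem of Johnson \cite[Theorem 3]{Johnson}. Splitting off orbits of length $p$, and passing to $C_p\wr C_p$, both occur in \cite[\S2.2]{BSS}. Two subgroups of order $p^3$ with non-central intersection serve as the test for exceptionality in \cite[\S3.5]{BSS}. The eigenvalue invariant in our Section~\ref{s:count} is also from that paper, and a presentation like ours for $Y_r$ appears in \cite[\S4.4]{BSS}.

We recall that Alotaibi and Easdown \cite{AE} have given proofs for order $243$, and have adjusted the table of \cite{BSS} in that case. We have not been able to consult their paper, and we claim no priority for the correction. For order $p^6$, see O'Brien, Prajapati and Udeep \cite{OPU}.

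None of these papers is needed for our proofs. Besides basic properties of $p$-groups and their Frattini subgroups, we use two textbook facts \cite[Theorems 12.5.2 and 15.3.1]{Hall}.
\begin{itemize}
\item A $p$-group with only one subgroup of order $p$ is cyclic or generalized quaternion.
\item If an automorphism $\sigma$ of a group $M$ satisfies $\sigma^p=1$ and fixes $c\in Z(M)$, then $M$ is normal of index $p$ in a group $\langle M,s\rangle$ in which $s$ induces $\sigma$ and $s^p=c$.
\end{itemize}

\subsection{Organisation of the paper}

Section~\ref{s:prelim} restricts the possible quotients and disposes of $p=2$. Section~\ref{s:odd} treats all odd primes together, and completes the proofs of both theorems. Section~\ref{s:comparison} translates our list into the notation of \cite{BSS}.

\section{Preliminaries}\label{s:prelim}

\subsection{Groups of order at most $p^4$}

A \emph{minimal representation} of $G$ is a faithful action on $\mu(G)$ points. It has no fixed points.

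\begin{lemma}\label{lem:orbits}
For each orbit $\Delta$ in a minimal representation of a $p$-group $G$, there is a central element $z_\Delta$ of order $p$ which moves only points of $\Delta$. In particular, if $G\ne1$ and $Z(G)$ is cyclic, then the representation is transitive.
\end{lemma}
\begin{proof}
By minimality the action on the points outside $\Delta$ has a non-trivial kernel, and this kernel meets $Z(G)$ non-trivially. The elements $z_\Delta$ for different orbits are independent, since their supports are disjoint.
\end{proof}

\begin{lemma}\label{lem:small}
Let $Q$ be a non-cyclic group of order dividing $p^4$ with $\mu(Q)>2p^2$. Then $|Q|=p^4$, and one of the following holds.
\begin{enumerate}
\item $Q\cong C_{p^3}\times C_p$.
\item $p$ is odd, $Z(Q)$ is cyclic, and $\mu(Q)=p^3$.
\item $p=2$, and $Q$ is isomorphic to $Q_{16}$ or $Q_8\times C_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
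The groups $C_{p^2}^2$, $C_{p^2}\times C_p^2$ and $C_p^4$ have degree at most $2p^2$, so (1) holds if $Q$ is abelian. Assume that $Q$ is non-abelian.

Suppose that $Z(Q)$ is cyclic. If $Q$ is generalized quaternion then it is $Q_{16}$, since $\mu(Q_8)\le8$. Otherwise $Q$ has a non-central subgroup of order $p$. This is core-free, so $\mu(Q)\le|Q|/p$. As $\mu(Q)$ is a power of $p$ by Lemma~\ref{lem:orbits}, we obtain (2). The same argument shows that a non-abelian group of order $p^3$ other than $Q_8$ has degree at most $p^2$.

Suppose that $Z(Q)$ is not cyclic, so that $|Q|=p^4$ and $Z(Q)\cong C_p^2$. At most one central subgroup of order $p$ contains $Q'$; let $Z_1$ and $Z_2$ be two that do not. Then $Q$ embeds in $Q/Z_1\times Q/Z_2$, and both factors are non-abelian of order $p^3$. Since $\mu(Q)>2p^2$, one of them, say $Q/Z_1$, is $Q_8$.

Let $x,y$ generate $Q$ modulo $Z_1$. Then $x^2$, $y^2$ and $(xy)^2$ are central involutions. If two of them differed, then $Q$ would have two subgroups of index $4$ meeting trivially, giving $\mu(Q)\le8$. So $x^2=y^2=(xy)^2$. These relations define $Q_8$, and hence $Q=\langle x,y\rangle\times Z_1\cong Q_8\times C_2$.
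\end{proof}

\subsection{Distinguished quotients}

\begin{proposition}\label{prop:reduction}
Let $G$ have order dividing $p^5$, and let $Q=G/N$ be distinguished. Then $|G|=p^5$, $|N|=p$, and $Q$ satisfies (2) or (3) of Lemma~\ref{lem:small}. Moreover $\mu(G)\ge2p^2$, and every orbit in a minimal representation of $G$ has length at least $p^2$.
\end{proposition}
\begin{proof}
By induction, no $p$-group smaller than $G$ is exceptional. Choose a subgroup $N_0\le N\cap Z(G)$ of order $p$. Since $G/N_0$ is not exceptional, we have $\mu(G/N_0)\ge\mu(Q)>\mu(G)$. Fix a minimal representation of $G$.

Suppose that an orbit $\Delta$ has length $p$, and let $G_0$ be the kernel of the action on $\Delta$. Then $G=\langle z_\Delta\rangle\times G_0$ and $\mu(G_0)\le\mu(G)-p$. The group $G/N_0$ is isomorphic either to $G_0$ or to $C_p\times(G_0/N_0)$. As $G_0$ is not exceptional, both alternatives give $\mu(G/N_0)\le\mu(G)$, a contradiction.

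Suppose that $G$ is transitive of degree $p^2$. Then $N_0$ is semiregular, and its centralizer in $\Sym(p^2)$ is $C_p\wr\Sym(p)$. So $G$ lies in a group $P=B\rtimes\langle g\rangle\cong C_p\wr C_p$, where $B$ is the base group and $N_0=\Cent_B(g)$. The map $vg^e\mapsto[v,g]g^e$, for $v\in B$, is an endomorphism of $P$ with kernel $N_0$. So $G/N_0$ embeds in $P$ and has degree at most $p^2$, again a contradiction.

It follows that $\mu(Q)>\mu(G)\ge2p^2$. The group $Q$ does not embed in $G$, so it is not cyclic. Lemma~\ref{lem:small} now gives $|Q|=p^4$, whence $|G|=p^5$ and $|N|=p$. Finally, suppose that $Q\cong C_{p^3}\times C_p$, and let $g\in G$ map to an element of order $p^3$. Since $\mu(G)<p^4$, the order of $g$ is also $p^3$. But then $\langle g\rangle\times N$ is a copy of $Q$ in $G$, which is impossible.
\end{proof}

\subsection{The case $p=2$}

\begin{proposition}\label{prop:two}
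Theorems~\ref{T:main} and~\ref{T:count} hold for $p=2$.
\end{proposition}
\begin{proof}
Let $Q=G/N$ be distinguished, with $|G|=32$ and $N=\langle n\rangle$ of order $2$. Since $Q$ does not embed in $G$, the subgroup $N$ has no complement, and so $N\le\Phi(G)$.

Suppose that $Q\cong Q_8\times C_2$. Then $\mu(G)<10$, so by Proposition~\ref{prop:reduction} a minimal representation of $G$ has one orbit of length $8$ or two of length $4$. In the first case a stabilizer $H$ has order $4$ and meets $N$ trivially. Every subgroup of order $4$ in $Q$ contains the unique non-trivial square, so some $h\in H$ maps to this square. Then $h\in g^2N$ for every $g$ whose image has order $4$. Such elements $g$ generate $G$, so $h$ is central, although $H$ is core-free.

In the second case $G\le D_8\times D_8$, and $N\le\Phi(D_8\times D_8)=Z(D_8\times D_8)$. So $Q$ embeds in $D_8\times C_2^2$ or in the central product $D_8\circ D_8$. Both have degree at most $8$: in the latter, two reflections, one from each factor, generate a core-free subgroup of index $8$. This too is a contradiction.

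Hence $Q\cong Q_{16}$, which has degree $16$ because it has only one involution. Lift its generators $x,y$ to $G$. Then $x^8=1$, since $\mu(G)<16$, and we have $y^2=x^4n^i$ and $[x,y]=x^{-2}n^j$ for some $i,j\in\F_2$. Replacing $y$ by $yx$ changes $(i,j)$ to $(i+j,j)$, and $(i,j)=(0,0)$ would give a complement to $N$. So $G$ is $G_1$ or $G_2$.

Conversely, let $C_4=\langle g\rangle$. In $Q_{16}\times C_4$, the elements $(x,1),(y,g)$ satisfy the relations of $G_1$, and $(x,g),(y,1)$ satisfy those of $G_2$, with $n=(1,g^2)$. So both groups have order $32$ and map onto $Q_{16}$ and $C_4$. The kernel of the map onto $C_4$ does not contain $x^4n$, which is the square of $y$ in $G_1$ and of $yx$ in $G_2$. This kernel therefore meets a subgroup of order $4$ trivially, and the degree is at most $4+8=12$. The two groups are not isomorphic: $G_1'=\langle x^2\rangle$ is generated by a square, while $G_2'=\langle x^2n\rangle$ and the squares of $G_2$ lie in $\langle x^2\rangle\cup\{x^4n\}$.
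\end{proof}

\subsection{Commutators and $p$-th powers}

From now on $p$ is odd. In a group of class at most $3$, induction on $m$ gives the standard identity
\[
(gh)^m=g^mh^m[h,g]^{\binom m2}[h,g,g]^{\binom m3}[h,g,h]^{\binom m2+2\binom m3}.
\]
If the derived group has exponent dividing $p$, it follows that
\begin{equation}\label{eq:power}
(gh)^p=\begin{cases}g^ph^p&\text{if }p>3,\\ g^3h^3[h,g,g][h,g,h]^{-1}&\text{if }p=3.\end{cases}
\end{equation}

\section{Exceptional groups for odd $p$}\label{s:odd}

By Proposition~\ref{prop:reduction}, a distinguished quotient $Q$ of a group of order $p^5$ has cyclic centre and no core-free subgroup of index $p^2$. Therefore:
\begin{quote}
$(*)$\quad $Q$ has a unique central subgroup of order $p$, and this lies in every subgroup of order $p^2$. In particular $Q$ has no subgroup $C_p^3$.
\end{quote}

\subsection{A common presentation}

\begin{proposition}\label{prop:presentation}
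Every exceptional group $G$ of order $p^5$ is isomorphic to some $G(i,j,\ell;d)$ with $d=w$ or $d\in\langle a,b\rangle$.
\end{proposition}
\begin{proof}
Let $Q=G/N$ be distinguished. By Proposition~\ref{prop:reduction} we have $2p^2\le\mu(G)<p^3$, and a minimal representation of $G$ has at least two orbits, all of length $p^2$. The elements $z_\Delta$ generate an elementary abelian central subgroup $Z$, whose image in $Q$ is cyclic. So there are exactly two orbits $\Delta_1,\Delta_2$, and $N<Z=\langle a,b\rangle$, where $a=z_{\Delta_1}$ and $b=z_{\Delta_2}$.

Let $H_1$ and $H_2$ be stabilizers of points in $\Delta_1$ and $\Delta_2$. They have order $p^3$. A central element fixing a point fixes its whole orbit, so $H_1\cap Z=\langle b\rangle$ and $H_2\cap Z=\langle a\rangle$. The subgroups
\[
M_1=H_1\times\langle a\rangle,\qquad M_2=H_2\times\langle b\rangle
\]
are maximal in $G$. Thus $\Phi(H_k)=\Phi(M_k)$ is normal in $G$, and so acts trivially on $\Delta_k$, for $k=1,2$. Put $A=M_1\cap M_2$. Then $\Phi(A)$ acts trivially on both orbits, so $A$ is elementary abelian. Applying $(*)$ to $A/N$ shows that $M_1\ne M_2$. Hence $|A|=p^3$ and $G/A\cong C_p^2$.

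The subgroup $H_1\cap H_2$ of $A$ has order at least $p$ and meets $Z$ trivially. So it is generated by an element $w$ with $A=\langle w\rangle\times Z$. Since $w$ fixes a point of each orbit, it is not central, and so $A\cap Z(G)=Z$.

Each $H_k$ is non-cyclic, so the normal subgroup $\Phi(H_k)$ has order at most $p$ and is central in $G$. It lies in $\Phi(G)\le A$, and hence in $H_k\cap Z$. Choose $s\in H_2\setminus A$ and $t\in H_1\setminus A$. Then $G=\langle s,t,A\rangle$, and
\[
s^p,\,[w,s]\in\langle a\rangle,\qquad t^p,\,[w,t]\in\langle b\rangle,\qquad [s,t]\in A.
\]
As $w$ is not central, we may number the orbits so that $[w,s]\ne1$. If $[s,t]\notin Z$, replace $w$ by $[s,t]$. Then replace $a$ by $[w,s]$, and replace $b$ by $[w,t]$ if this is non-trivial. The relations \eqref{eq:pres} now hold, and they define a group of order at most $p^5$.
\end{proof}

For the rest of this section $G=G(i,j,\ell;d)$, with $d=w$ or $d\in\langle a,b\rangle$. We write
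\[
Z=\langle a,b\rangle,\quad A=\langle w,a,b\rangle,\quad H_1=\langle t,w,b\rangle,\quad H_2=\langle s,w,a\rangle.
\]
Since $G'\le A$ and $[A,G]\le Z$, formula \eqref{eq:power} applies to $G$ and its quotients.

\begin{lemma}\label{lem:existence}
The group $G$ has order $p^5$, and $\mu(G)\le2p^2$.
\end{lemma}
\begin{proof}
Start from $A\cong C_p^3$. Adjoin $t$, with $t^p=b^j$, inducing the automorphism $w\mapsto wb^\ell$ that fixes $a$ and $b$. This gives a group $M$ of order $p^4$ and class at most $2$. By \eqref{eq:power}, the assignment $t\mapsto td^{-1}$, $w\mapsto wa$, $a\mapsto a$, $b\mapsto b$ respects the relations of $M$, and so defines an automorphism. Its $p$-th power is trivial, because $p$ divides $\binom p2$. Adjoining $s$, with $s^p=a^i$, to induce this automorphism gives a group of order $p^5$ satisfying \eqref{eq:pres}.

The subgroups $H_1$ and $H_2$ have index $p^2$, and they meet in $\langle w\rangle$, which is not normal. So $G$ acts faithfully on the union of their coset spaces.
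\end{proof}

\subsection{Distinguished subgroups}

For $\nu\in\F_p^\times$, put $N_\nu=\langle a^\nu b^{-1}\rangle$ and
\[
\delta(\nu)=\begin{cases}\nu(i\ell-j)-\ell&\text{if $p=3$ and $d=w$,}\\ \nu(i\ell-j)&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:criterion}
The distinguished subgroups of $G$ are precisely the subgroups $N_\nu$ with $\delta(\nu)\ne0$.
\end{proposition}
\begin{proof}
A distinguished subgroup $N$ has order $p$, and it lies in $Z$ because $Z(G/N)$ is cyclic. It is not $\langle a\rangle$, since $H_2/\langle a\rangle$ would contradict $(*)$, and similarly it is not $\langle b\rangle$. So it is one of the $N_\nu$.

We work in $Q=G/N_\nu$, where $b=a^\nu$, and write $\delta=\delta(\nu)$. The element
\[
x=s^{\nu\ell}t^{-1}
\]
commutes with $w$, and $s$ does not. So $C=\Cent_Q(w)=\langle x,w,a\rangle$ is abelian of order $p^3$. Apply \eqref{eq:power} with $g=s^{\nu\ell}$ and $h=t^{-1}$. We have $g^ph^p=a^{\nu(i\ell-j)}$. The extra factor arises only when $p=3$ and $d=w$. In that case $[h,g]\in w^{\nu\ell}\langle a\rangle$, and the factor is $a^{\nu^2\ell^2}b^{\nu\ell^2}=a^{-\ell}$. So in all cases
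\[
x^p=a^\delta.
\]

If $\delta=0$ then $C\cong C_p^3$, and $Q$ is not distinguished, by $(*)$.

If $\delta\ne0$ then $C\cong C_{p^2}\times C_p$, and $\langle a\rangle$ is the only subgroup of order $p$ in $C$ which is central in $Q$. Let $K\le Q$ have order $p^2$. If $K\le C$ then $K$ contains $a$, by the structure of $C$. Otherwise $K\cap C$ has order $p$ and is centralized by $KC=Q$, so again $a\in K$. Hence $a$ acts trivially on every orbit of length at most $p^2$. It follows that $\mu(Q)\ge p^3>2p^2\ge\mu(G)$.
\end{proof}

\begin{proposition}\label{prop:quotients}
Suppose that $\delta=\delta(\nu)\ne0$, and let $Q=G/N_\nu$.
\begin{enumerate}
\item If $d\in Z$, then $Q\cong Q(p)$.
\item If $d=w$, then $Q\cong Q_1(p)$ when $\delta$ is a square, and $Q\cong Q_\alpha(p)$ when it is not, with one exception: $Q\cong Q_{81}$ when $p=3$, $\delta=-1$ and $i=0$.
\end{enumerate}
The groups named here are pairwise non-isomorphic.
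\end{proposition}
\begin{proof}
Keep $x$ and $C$ as above. It is enough to find generators of $Q$ satisfying the relations of the group in question.

(1) Here $Q$ has class $2$. Multiplying $x$ by a power of $w$, we may assume that $[x,s]=1$, so that $x$ is central. Choose $z\in s\langle x\rangle$ of order $p$, and put $y=w^\delta$. Then $x,y,z$ satisfy the relations of $Q(p)$.

(2) Here $Q$ has class $3$, and $C=\Cent_Q(Q')$. We have $[x,s]\in w\langle a\rangle$, and so $[x,s,s]=a$. It follows that if $z\in s^eC$ with $e\ne0$, then
\[
[c,z,z]=c^{\zeta p}\quad\text{for all }c\in C,\qquad\text{where }\zeta=e^2/\delta.
\]
Thus the quadratic character of $\delta$ is an invariant of $Q$, and we can choose $e$ so that $\zeta\in\{1,\alpha\}$. With $y=[x,z]$, all the relations of $Q_\zeta(p)$ hold, except perhaps the one for $z^p$.

By \eqref{eq:power} we have $z^p\in\langle x^p\rangle$. For $c\in C$, the same formula gives $(zc)^p=z^pc^p$ if $p>3$, and $(zc)^3=z^3c^{3(1+\zeta)}$ if $p=3$. So unless $p=3$ and $\delta=-1$, we can choose $z$ within its coset to satisfy $z^p=x^{\zeta p}$.

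In the remaining case every element of $s^eC$ has cube $a^{ie}$. If $i=0$ we obtain the relations of $Q_{81}$. If $i\ne0$, one choice of $e=\pm1$ gives $z^3=x^6$, and we obtain those of $Q_\alpha(3)$. These two groups are distinguished from each other by the order of the elements outside $C$.
\end{proof}

\subsection{Parameters}

Three changes of generators preserve the form of \eqref{eq:pres}.
\begin{itemize}
\item[(A)] Suppose that $d\in Z$. Replacing $t$ by $tw^m$ multiplies $d$ by $a^{-m}$, and replacing $s$ by $sw^m$ multiplies $d$ by $b^{\ell m}$. No other relation is affected. So we may assume that $d\in\langle b\rangle$, and that $d=1$ if $\ell=1$.
\item[(B)] For $\sigma,\omega\in\F_p^\times$, replace $(s,w,a,b)$ by $(s^\sigma,w^\omega,a^{\sigma\omega},b^\omega)$. This divides $i$ and $j$ by $\omega$, and changes $d=b^m$ to $d=b^{m\sigma/\omega}$. If $d=w$, we take $\sigma=\omega$ and use $[s^\omega,t]\in w^\omega Z$ as the new $w$, so that $d=w$ still holds.
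\item[(C)] Suppose that $\ell=1$. If $d=1$, then exchanging $(s,a)$ with $(t,b)$ exchanges $i$ with $j$. If $d=w$, we also invert $w$, $a$ and $b$, and $(i,j)$ becomes $(-j,-i)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Propositions~\ref{prop:reduction}, \ref{prop:two} and~\ref{prop:presentation}, it remains to decide which groups $G(i,j,\ell;d)$ are exceptional, and with which quotients. We first apply (A), and then use Proposition~\ref{prop:criterion}.

Let $\ell=0$. Then $G$ is exceptional if and only if $j\ne0$. In that case use (B) to make $i\in\{0,1\}$, and replace $b$ by $t^p$ to make $j=1$. If $d\in\langle b\rangle$, use (B) with $\omega=1$ to make $d\in\{1,b\}$. We obtain the groups $U_i$, $V_i$ and $W_i$.

Let $\ell=1$. By (B) and (C) we may take $(i,j)$ to be $(0,0)$ or $(1,r)$, and may replace a non-zero $r$ by $r^{-1}$. Unless $p=3$ and $d=w$, the group is exceptional if and only if $i\ne j$, and we obtain $X_r$ and $Y_r$ with $r\ne1$. The group $X_0$ can be omitted, since its elements $(w,s,t,b^{-1},a)$ satisfy the relations imposed on $(s,t,w,a,b)$ in $V_0$.

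If $\ell=1$, $p=3$ and $d=w$, then $\delta(\nu)\ne0$ for some $\nu$, whatever $i$ and $j$ may be. We obtain $Y_*$, $Y_0$, $Y_1$ and $Y_{-1}$. In $Y_{-1}$ we have $(st)^3=1$ by \eqref{eq:power}, so replacing $(t,b)$ by $(st,ab)$ shows that $Y_{-1}\cong Y_0$.

The last column of Table~\ref{table:results} now comes from Proposition~\ref{prop:quotients}. For $p>3$, the function $\delta(\nu)$ is a non-zero multiple of $\nu$, and so takes both square and non-square values. For $p=3$, it is $-\nu$ for $W_0$ and $W_1$, it is $\nu-1$ for $Y_0$, and it is $-1$ for $Y_1$ and $Y_*$.
\end{proof}

\subsection{Counting exceptional groups}\label{s:count}

\begin{proof}[Proof of Theorem~\ref{T:count}]
The case $p=2$ is in Proposition~\ref{prop:two}. For $p>3$, the table has six groups $U_i,V_i,W_i$, together with $(p-1)/2$ groups $X_r$ and $(p+1)/2$ groups $Y_r$, making $p+6$ in all. For $p=3$ it has ten. We must show that no two are isomorphic.

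The nilpotency class and the order of the derived group are $(2,p)$ for $U_i$, $(2,p^2)$ for $V_i$ and $X_r$, $(3,p^2)$ for $W_i$, and $(3,p^3)$ for the groups $Y$. For $p=3$, the five groups of class $3$ have different sets of distinguished quotients. In all other cases the $p$-th power map is an endomorphism. Its image in $U_i$, $V_i$ or $W_i$ has order $p^{1+i}$, and this determines $i$.

A group with two abelian subgroups of index $p$ has a centre of index at most $p^2$, and so a derived group of order at most $p$. Hence $V_i$ and $X_r$ each have a unique abelian subgroup $D$ of index $p$. In $V_i$ it is $\langle t,w,a\rangle$, of rank $3$, and in $X_r$ it is $\langle s,t\rangle$, of rank $2$. So $V_i\not\cong X_r$.

It remains to recover $r$. If $G=X_r$, fix $g\in G\setminus D$ and let $h$ range over $D$. If $G=Y_r$ with $p>3$, fix $g\in G'\setminus[G',G]$ and let $h$ range over $G$. In either case there is $e\ne0$ such that $[g,h]=[w,h]^e$ for all these $h$. The rule $[g,h]\mapsto h^p$ therefore defines an endomorphism of $Z$, with eigenvectors $a,b$ and eigenvalues $1/e$, $r/e$. So the isomorphism type of $G$ determines $\{1,r\}$ up to a scalar, and hence determines $r$ up to inversion.
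\end{proof}

\section{Isomorphisms with the groups of Britnell, Saunders and Skyner}\label{s:comparison}

This section matches our list with Table~1 in the arXiv version of \cite{BSS}; it plays no part in the proofs above. The presentations for $p=2$ are identical. For odd $p$, each entry of that table has generators $x,y,z,n$, with $n$ central and $x^{p^2}=n^p=1$, and defines a group of order at most $p^5$. So it is enough to give generators of our groups which satisfy its other relations. All of the checks use only \eqref{eq:pres} and \eqref{eq:power}.

\subsection{Extensions of $Q(p)$}

Here $[x,y]=1$. For the first four entries take $n=ab^{-1}$ and the following elements.
\[
\begin{array}{c|cccc|cl}
\text{Entry}&y^p&z^p&[x,z]&[y,z]&\text{Group}&(x,y,z)\\ \hline
E_1&1&1&1&x^pn&U_0&(t,\,w,\,s)\\
E_2&n&1&1&x^pn&U_1&(t,\,st^{-1},\,w^{-1})\\
E_3&1&1&n&x^pn&V_0&(tw,\,w,\,s)\\
E_4&1&n&n&x^pn&V_1&(tw,\,w,\,st^{-1})
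\end{array}
\]
In $X_r$, choose $f\ne0$ and put $e=rf$. The elements $x=s^{-f}t^{-e}$, $y=st$, $z=w^{-e}$ and $n=ab^r$ satisfy
\[
y^p=n,\qquad z^p=1,\qquad [x,z]=n^{-ef},\qquad [y,z]=x^pn^{e+f}.
\]
For $r=-1$, the choice $e=1$ gives $E_5$. For other $r$, the choice $e+f=1$ gives $E_6(\lambda)$ with $\lambda=-ef$. Since $1+4\lambda=(e-f)^2$, we obtain exactly the permitted values of $\lambda$, namely those with $\lambda\ne0$ and $1+4\lambda$ a non-zero square.

\subsection{Extensions of $Q_1(p)$ and $Q_\alpha(p)$ for $p>3$}

Put $v=x^{-\zeta}z$. The relations of the entries $F^{(\zeta)}$ then take the form
\[
y=[x,v],\quad y^p=1,\quad v^p=n^j,\quad [y,x]=n^m,\quad [y,v]=x^{\zeta p}n^k.
\]
The first three entries are realized as follows.
\[
\begin{array}{c|c|cl}
\text{Entry}&(j,k,m)&\text{Group}&(x,v,n)\\ \hline
F_1^{(\zeta)}&(0,1,0)&W_0&(t^{-1},\,s,\,ab^\zeta)\\
F_2^{(\zeta)}&(0,1,1)&Y_0&(st^{-\zeta},\,t^{-\zeta},\,a^{-\zeta}b^{\zeta^2})\\
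F_3^{(\zeta)}&(1,1,0)&W_1&(t^{-1},\,st^\zeta,\,ab^\zeta)
\end{array}
\]
The families $F_4^{(\zeta)}$ and $F_5^{(\zeta)}$ have $j=1$, and have $m=1$ and $m=\alpha$ respectively. The parameter $k$ is taken up to sign, subject to $k^2+4\zeta m$ being a non-zero square.

In $Y_r$ with $r\ne0,1$, choose $f$ and $e=rf$ so that $m=-ef/\zeta$ lies in $\{1,\alpha\}$. Put $k=e+f$ and $h=m/(1-r)$, and take
\[
x=st^{rh},\qquad v=(st^h)^{e/m},\qquad n=v^p.
\]
Then $y\in w^eZ$, and the relations hold with $j=1$. Negating $f$ negates $k$, and $k^2+4\zeta m=(e-f)^2$. Every permitted pair $(k,m)$ arises, by taking $e$ and $f$ to be the roots of $T^2-kT-\zeta m$.

\subsection{The remaining entries for $p=3$}

Here $y=[x,z]$ and $y^3=1$.
\[
\begin{array}{ll|ccc|cl}
Q&\text{Entry}&z^3&[x,y]&[y,z]&\text{Group}&(x,z,n)\\ \hline
Q_{81}&G_3&1&n&x^{-3}n&Y_*&(st,\,t,\,a^{-1}b^{-1})\\
Q_{81}&G_4&1&1&x^{-3}n&W_0&(t^{-1},\,s,\,ab^{-1})\\
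Q_1(3)&G_4&x^3n&n&x^3n&Y_0&((st)^{-1},\,s,\,ab)\\
Q_1(3)&G_5&x^3n&1&x^3n^2&W_0&(t^{-1},\,st,\,a^{-1}b^{-1})\\
Q_1(3)&G_6&x^3&1&x^3n&W_1&(t,\,st,\,a^{-1}b^{-1})\\
Q_\alpha(3)&G_7&x^6&1&x^6n&W_1&(t^{-1},\,st,\,ab^{-1})\\
Q_\alpha(3)&\text{absent}&x^6&n&x^6&Y_1&(st^{-1},\,s,\,a^{-1}b)
\end{array}
\]
Some of the labels in \cite{BSS} are thus interchanged, which does not affect the list of pairs. However, the last row must replace the entry labelled $G_6$ under $Q_\alpha(3)$, whose relations are $z^3=x^6n$, $[x,y]=1$ and $[y,z]=x^6$.

Indeed, that entry defines a group $G$ of class $3$ with $|G'|=9$, so if it were exceptional it would be $W_0$ or $W_1$. But every element of $\Cent_G(G')=\langle x,y,n\rangle$ has its cube in $[G',G]=\langle x^3\rangle$. In $W_i$, by contrast, $t$ centralizes the derived group and $t^3=b$ lies outside $[W_i',W_i]=\langle a\rangle$. With this one replacement, the two tables list the same pairs for every prime.

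\begin{thebibliography}{9}

\bibitem{AE} I. Alotaibi and D. Easdown, \emph{Exceptional groups of order $243$}. (Cited from memory.)

\bibitem{BSS} J. R. Britnell, N. Saunders and T. Skyner, \emph{On exceptional groups of order $p^5$}, J. Pure Appl. Algebra \textbf{221} (2017). References are to the 2014 preprint, arXiv:1408.1649.

\bibitem{EP} D. Easdown and C. E. Praeger, \emph{On minimal faithful permutation representations of finite groups}, Bull. Austral. Math. Soc. \textbf{38} (1988), 207--220.

\bibitem{Hall} M. Hall, Jr., \emph{The Theory of Groups}, Macmillan, New York, 1959.

\bibitem{Jiang} S. Jiang, \emph{Exceptional $p$-groups of order $p^5$}, arXiv:1104.3226.

\bibitem{Johnson} D. L. Johnson, \emph{Minimal permutation representations of finite groups}, Amer. J. Math. \textbf{93} (1971), 857--866.

\bibitem{Lemieux} S. Lemieux, \emph{Finite exceptional $p$-groups of small order}, Comm. Algebra \textbf{35} (2007), 1890--1894.

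\bibitem{OPU} E. A. O'Brien, S. K. Prajapati and A. Udeep, \emph{Exceptional groups of order $p^6$ for primes $p\ge5$}, arXiv:2410.17902.

\end{thebibliography}

\end{document}
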